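\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE The exact set of starting points in the Kipnis--Varadhan theorem for simple exclusion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\textbf{Abbreviated Title: CLT started at every point}

\bigskip

\begin{center}
Abstract
\end{center}

We consider a tagged particle in the nearest neighbour symmetric exclusion process on $\Z^d$, $d\ge2$. We prove a Gaussian upper bound for its displacement that is uniform over all initial configurations. From it we deduce that the invariance principle of Kipnis and Varadhan holds from a given configuration if and only if that configuration has an asymptotic density. We also find the scaling limit from an arbitrary sequence of configurations with a macroscopic profile, empty and fully packed regions included.

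\section{Introduction}

The invariance principle of Kipnis and Varadhan (1986) concerns a reversible Markov process in its stationary regime. In their remark (1.7) they asked what remains of it when the process starts at a point. Derriennic and Lin (2001) and Cuny and Peligrad (2012), among others, proved the central limit theorem from almost every point under stronger spectral conditions. Such results rest on ergodic theorems and leave the exceptional set unspecified, so they cannot decide about any given starting point.

The theorem of Kipnis and Varadhan was devised for a tagged particle in symmetric simple exclusion. There a starting point is a configuration of particles, and natural ones, such as a checkerboard or a filled half-space, are negligible for every equilibrium measure. For this model, with nearest neighbour jumps and $d\ge2$, we identify the exceptional set exactly. It consists of the configurations that have no asymptotic density (Theorem \ref{IFF}).

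A configuration with a density may still contain empty or full regions at all large scales, and the tagged particle may enter them. We therefore need an estimate that assumes nothing about the starting point. This is Theorem \ref{GAUSS}: from every configuration the particle is at most diffusive, with Gaussian tails. The statement is false for $d=1$, where the rightmost particle of a filled half-line travels a distance of order $\sqrt{t\log t}$ (Arratia, 1983).

The closest earlier results are the following. Quastel (1992) derived the hydrodynamic equation for coloured particles. Rezakhanlou (1994) obtained the nonequilibrium limit of a particle \emph{chosen at random}. The diffusion in our Theorem \ref{PROF} is the one found in these two papers, but an average over the particles says nothing about a given one. For a given particle, nonequilibrium limits were proved in dimension one by Grigorescu (1999), Jara and Landim (2006), and Jara, Landim and Sethuraman (2009), who explain why their method is confined to $d=1$. Giunti, Gu and Mourrat (2019) proved heat kernel bounds for the tagged particle in equilibrium.

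Our method is to study the conditional law of the tagged particle given the unlabelled configuration. This law spreads out because particles can exchange their places without leaving a trace, and the drift of the tagged particle is a sum of its gradients. We then apply the entropy method of Nash (1958), in the spirit of its use for percolation clusters by Barlow (2004). Near density $0$ or $1$ the constants deteriorate like a power of the density of the rarer species, but they enter only through a logarithm, while the drift gains a power. This makes the estimate uniform. The limit is identified by two-scale convergence (Nguetseng, 1989; Allaire, 1992).

Section 2 contains the definitions and the statements. Section 3 gives the estimates and Section 4 the proofs of the theorems. Some applications are in Section 5. Two facts about the limiting diffusion are proved in the Appendix.

\section{Definitions, Background and Results}

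\subsection{Notations}

Throughout, $d\ge2$, $|x|$ is the maximum norm and $\Lambda_r=\{x\in\Z^d:|x|\le r\}$. For a function $f$ on $\Z^d$ we put $\nabla_if(x)=f(x+e_i)-f(x)$ and
\[
|\nabla f(x)|^2=\sum_{y\sim x}(f(y)-f(x))^2,\qquad \Delta f(x)=\sum_{y\sim x}(f(y)-f(x)).
\]
For functions on $\R^d$ these symbols have their usual meaning. Constants $c,C$ depend only on $d$ unless the context says otherwise.

A configuration is an element $\eta$ of $\{0,1\}^{\Z^d}$. Sites with $\eta(x)=1$ are particles, the others are holes, and $(\tau_z\eta)(x)=\eta(x+z)$. Every bond carries an independent Poisson clock of rate one. When a bond with exactly one occupied end rings, the particle jumps to the other end. We write $\PP^\eta$ and $\E^\eta$ for the process $(\eta_t)$ started at $\eta$, and $(\cF_t)$ for its filtration. The particle initially at $x$ is at $X_t^x$ at time $t$. The tagged particle is $X_t=X_t^0$, where $\eta(0)=1$, and
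\[
Z^N_t=N^{-1}X_{N^2t}.
\]

Let $T_b$ be the effect of a ring of $b$ on a state $(x,\eta)$ with one tagged particle, or on a state $(x,y,\eta)$ with two. It is an involution. Put $\partial_bG=G\circ T_b-G$. The generator is $\cL=\sum_b\partial_b$.

Let $\nu_\rho$ be the Bernoulli product measure, with expectation $E_\rho$. Let $\nu^*_\rho$ and $E^*_\rho$ refer to the same measure with $\eta(0)$ set equal to $1$. A function $G(x,\eta)=\xi\cdot x+F(\tau_x\eta)$ with $F$ local is said to have \emph{slope} $\xi$. For such functions let
\[
\cD_\rho(G,G')=\frac12\sum_bE^*_\rho[\partial_bG(0,\eta)\,\partial_bG'(0,\eta)].
\]
By the symmetries of the lattice there is a number $S(\rho)$, the self-diffusion coefficient, such that
\begin{equation}\label{var}
S(\rho)\,\xi\cdot\xi=\inf\{\cD_\rho(G,G):G\text{ has slope }\xi\}.
\end{equation}
Clearly $S(0)=1$ and $S(\rho)\le1-\rho$.

A sequence $(\eta^N)$ has the \emph{profile} $\varrho_0:\R^d\to[0,1]$ if
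\[
N^{-d}\sum_x\phi(x/N)\eta^N(x)\to\int\phi\varrho_0\qquad\text{for all }\phi\in C_c(\R^d).
\]
Every sequence has a subsequence with a profile. A configuration $\eta$ \emph{has density} $\rho$ if the constant sequence $\eta^N=\eta$ has the constant profile $\rho$.

\subsection{Background and Results}

We use the following known facts.

\begin{theorem}\label{KV}
(Kipnis and Varadhan, 1986; Spohn, 1990; Landim, Olla and Varadhan, 2001). If $\eta_0$ has law $\nu^*_\rho$, then $Z^N$ converges weakly to $\sqrt{2S(\rho)}\,W$, where $W$ is a standard Brownian motion. The function $S$ is positive on $[0,1)$ and of class $C^\infty$ on $[0,1]$.
\end{theorem}

Our first result holds for every starting point.

\begin{theorem}\label{GAUSS}
There are $c,C>0$, depending only on $d$, such that for every $\eta$ with $\eta(0)=1$ and all $t,\lambda>0$,
\[
\PP^\eta\Big(\sup_{s\le t}|X_s|\ge\lambda\Big)\le C\exp\Big(-\frac{c\lambda^2}{t+\lambda}\Big).
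\]
\end{theorem}

The second describes the starting points from which Theorem \ref{KV} holds.

\begin{theorem}\label{IFF}
Let $\eta(0)=1$. Under $\PP^\eta$, the process $Z^N$ converges weakly to a centred, possibly degenerate, Brownian motion if and only if $\eta$ has a density $\rho\in[0,1]$. The limit is then $\sqrt{2S(\rho)}\,W$.
\end{theorem}

Both implications come from a description of all possible limits. Put
\[
V(\rho)=S'(\rho)-\frac{1-S(\rho)}{\rho},
\]
which is smooth on $[0,1]$ because $S(0)=1$.

\begin{theorem}\label{PROF}
Let $(\eta^N)$ be any sequence with $\eta^N(0)=1$ that has a profile $\varrho_0$. Let $\varrho(t,u)$ be the bounded solution of $\partial_t\varrho=\Delta\varrho$ with initial value $\varrho_0$. Under $\PP^{\eta^N}$, the process $Z^N$ converges weakly in $D([0,\infty),\R^d)$ to the continuous process, unique in law, that satisfies $Z_0=0$ and
\begin{equation}\label{SDE}
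dZ_t=(V(\varrho)\nabla\varrho)(t,Z_t)\,dt+\sqrt{2S(\varrho(t,Z_t))}\,dW_t,\qquad t>0.
\end{equation}
\end{theorem}

The profile is only measurable and may take the values $0$ and $1$. Nothing is assumed about $\eta^N$ below the macroscopic scale.

\section{Preparatory results}

We usually omit the initial configuration from $\PP^\eta$ and $\E^\eta$. Given a large parameter $R$, an event holds \emph{with overwhelming probability} (w.o.p.) if, for every $n$, it fails with probability at most $C_nR^{-n}$, where $C_n$ depends only on $n$ and $d$.

\subsection{The unlabelled process}

We recall three standard facts (Liggett, 1985, Section VIII.1).

\smallskip
(A) Put a \emph{label} on each site, and exchange the two labels at every ring. A label performs the random walk with generator $\Delta$, whose kernel we denote by $P_t(x,y)$. Two labels move independently until they are first adjacent. A label that starts on a particle (on a hole) always sits on a particle (on a hole). Hence
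\[
\rho_t(x):=\E\eta_t(x)=\sum_yP_t(x,y)\eta(y).
\]
By the local limit theorem, $\rho_t$ is within $Ct^{-1/2}$ of the solution of the heat equation on $\R^d$ with initial value $\eta(\lfloor u\rfloor)$. The number of jumps of a label, or of a particle, in time $t$ is dominated by a Poisson variable of mean $2dt$.

(B) For every deterministic $\eta$, every finite set $A$ and $v\in\{0,1\}$,
\[
\PP(\eta_t\equiv v\text{ on }A)\le\prod_{x\in A}\PP(\eta_t(x)=v).
\]
Expanding exponentials shows that sums $\sum a_x\eta_t(x)$ with $a_x\ge0$ obey the Chernoff and Hoeffding bounds of the independent case.

(C) The invariant probability measures of $(\eta_t)$ are the mixtures of the $\nu_\rho$.

\begin{lemma}\label{count}
Let $B$ be a cube of side $l$, and let $A\subset\Lambda_k$ with $1\le k\le l\le R$. Suppose that $\PP(\eta_t(y)=v)\le q$ for $y\in B+A$. Then w.o.p.
\[
\#\{x\in B:\eta_t\equiv v\text{ on }x+A\}\le Cq^{|A|}l^d+Ck^d\log^2R.
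\]
\end{lemma}

\textbf{Proof.} Split $B$ into residue classes modulo $2k+1$. A class has $n\le C(l/k)^d$ elements, and the corresponding translates of $A$ are disjoint. By (B), the count $Y$ in this class satisfies $\E2^Y\le\exp(nq^{|A|})$. So $Y\le2nq^{|A|}+\log^2R$ w.o.p. $\lozenge$

\subsection{An energy inequality valid for every configuration}

We start with an observation. Let $\omega$ be a finite sequence of bonds whose successive ringing restores $\eta$, possibly permuting the particles. Consider all bonds that share a site with a bond of $\omega$. Let $A_0$ be the event that none of them rings during $[0,1]$. Let $A_1$ be the event that their rings during $[0,1]$ are exactly $\omega$, in that order. Then:

\smallskip
(D) The probabilities of $A_0$ and $A_1$ are bounded below in terms of the length of $\omega$. Both events are independent of the other clocks, and on both $\eta_1$ is the same function of those clocks. The particles on the sites of $\omega$ stay in place on $A_0$, and they are permuted by $\omega$ on $A_1$.

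\begin{lemma}\label{exch}
There is $p=p(d)\ge1$ with the following property. Let $r\ge2$ and $s\ge r^p$. Let $x,y$ be particles of $\eta$ with $|x-y|\le r$, and assume that there is a hole within distance $r$ of $x$. For any function $f$ on the particles of $\eta$ and any measurable $U$, put
\[
v_s(z)=\E^\eta\big(f(z)-U(X^z_s,\eta_s)\big)^2 .
\]
Then, the sum being over particles,
\[
(f(x)-f(y))^2\le r^p\sum_{|z-x|\le r^p}v_s(z).
\]
\end{lemma}

\textbf{Proof.} By increasing $p$ we may assume that $r$ is large and ignore constant factors. We name the particles by their initial positions. Two particles are \emph{free} at a given time if they lie in a common unit square that contains a hole. Let $q_{ij}$ be the probability that $i$ and $j$ are free at some time before $s-1$.

\emph{Step 1.} If $i$ and $j$ are free, a rotation around the square of at most eight moves restores the configuration and puts $i$ at the place of $j$. Apply (D) at the first time when they are free, and then the Markov property. It follows that the laws of $(X^i_s,\eta_s)$ and $(X^j_s,\eta_s)$ both dominate one measure of mass $cq_{ij}$. Therefore
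\begin{equation}\label{over}
q_{ij}(f(i)-f(j))^2\le C(v_s(i)+v_s(j)).
\end{equation}

\emph{Step 2.} Let $A_{ij}$ be the event that, at some time before $r^2$, the particles $i$ and $j$ are adjacent and have a hole within distance $5r^3$. From the first such time, neither particle moves until a hole is adjacent to one of them. Following the label of the nearby hole, we see that this happens within time $r^6$ with probability at least $cr^{-3d}$. After that, with probability at least $c$, the two particles are free within one unit of time. So $q_{ij}\ge cr^{-3d}\PP(A_{ij})$.

\emph{Step 3.} Follow the labels that start at $x$, at $y$ and at the given hole. Let $A$ be the event that, before time $r^2$,
\begin{itemize}
\item the first two labels become adjacent;
\item each of the three labels jumps at most $r^3$ times;
\item no particle from outside $x+\Lambda_{r^4}$ enters $x+\Lambda_{2r^3}$.
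\end{itemize}
By (A), $\PP(A)\ge cr^{-d}-Ce^{-r}\ge cr^{-d}/2$. The particle under a label changes only when the label jumps from one particle to an adjacent one. So on $A$ there is a chain of at most $3r^3$ pairs $(i,j)$ in $x+\Lambda_{r^4}$ that joins $x$ to $y$, with $A_{ij}$ occurring for each pair. By the Cauchy--Schwarz inequality,
\[
\PP(A)(f(x)-f(y))^2\le3r^3\sum_{i,j\in x+\Lambda_{r^4}}\PP(A_{ij})(f(i)-f(j))^2.
\]
Step 2 and (\ref{over}) finish the proof. $\lozenge$

\bigskip

Given a configuration, let $r(x)$ be the least integer $r\ge2$ such that $x+\Lambda_r$ contains both a particle and a hole. Define the weight
\[
w(x)=r(x)^{-m},\qquad m=p(d+2)+2,
\]
with $w=0$ if $r=\infty$. A function $f$ on the particles is extended to $\Z^d$ by letting $\tilde f(x)$ be its value at the particle nearest to $x$, ties being broken lexicographically. Put $s_k=(3k)^p$. Lemma \ref{exch} with $r=3k$ gives
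\begin{equation}\label{pt}
1_{\{r(x)=k\}}|\nabla\tilde f(x)|^2\le Ck^p\sum_{|z-x|\le2s_k}v_{s_k}(z).
\end{equation}
The function $U$ may be chosen differently for each $k$.

Let $\sigma$ be the exit time of $X$ from $\Lambda_R$, and let $\Theta\in[0,1]$ be $\cF_{t_*}$-measurable. For $t\ge t_*$ our main objects are
\[
g_t(x)=\E[\Theta1_{\{X_t=x,\,t<\sigma\}}\mid\eta_t],\qquad f_t=\sqrt{g_t+R^{-d}},\qquad\Phi_t=\E\sum_xg_t(x)^2.
\]
A version of $g$ that is jointly measurable in $(t,\eta_t)$ is obtained by conditioning on larger and larger cubes. The function $g_t$ lives on the particles of $\eta_t$ in $\Lambda_R$ and has total mass at most $1$. With $w$ and the extension computed from $\eta_t$, put
\[
\cE_t(g)=\E\sum_xw(x)|\nabla\tilde g_t(x)|^2,
\]
and define $\cE_t(f)$ in the same way. We write $\cE_B(g)$ for the sum restricted to $x\in B$, without the expectation.

For a function $\phi$ of the position, $\cL\phi(x)=\sum_{y\sim x}(1-\eta(y))(\phi(y)-\phi(x))$. Grouping the two terms that belong to each bond, we get
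\begin{equation}\label{drift}
\E[\Theta1_{\{t<\sigma\}}\cL\phi(X_t)]=\E\sum_xg_t\Delta\phi+\E\sum_{x,i}\eta_t(x)\eta_t(x+e_i)\nabla_i\tilde g_t(x)\nabla_i\phi(x).
\end{equation}

\begin{proposition}\label{energy}
For every initial configuration, $\Phi_t$ is nonincreasing on $[t_*,\infty)$, and for $t\ge t_*$,
\[
\int_t^\infty\cE_s(g)\,ds\le C\Phi_t,\qquad\int_t^\infty\cE_s(f)\,ds\le C\log(2+R^d\Phi_t).
\]
\end{proposition}

\textbf{Proof.} Let $a=R^{-d}$, and let $(\Gamma(u),\psi(u))$ be one of the two pairs
\[
(u^2,\ u),\qquad\big((u+a)\log(1+u/a),\ \sqrt{u+a}\,\big).
\]
In both cases $\Gamma$ is increasing, $\Gamma(0)=0$, and
\begin{equation}\label{breg}
\Gamma(u)-\Gamma(v)-\Gamma'(v)(u-v)\ge(\psi(u)-\psi(v))^2.
\end{equation}
Put $H_t=\E\sum_x\Gamma(g_t(x))$ and
\[
g_{t,s}(y)=\E[\Theta1_{\{X_{t+s}=y,\,t<\sigma\}}\mid\eta_{t+s}]\ge g_{t+s}(y).
\]
If $y$ is occupied at time $t+s$, let $y^-$ be the position of that particle at time $t$. The clocks after time $t$ are independent of $\cF_t$. Hence
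\[
g_{t,s}(y)=\E[g_t(y^-)\mid\eta_{t+s}]\quad\text{on }\{\eta_{t+s}(y)=1\}.
\]
Use (\ref{breg}) with $u=g_t(y^-)$ and $v=g_{t,s}(y)$, take expectations and sum over $y$. The linear term vanishes, and $y\mapsto y^-$ is a bijection between the particles at the two times. Form $v_s$ from the configuration $\eta_t$, the function $\psi(g_t)$ and $U=\psi(g_{t,s})$. We obtain
\[
\E\sum_zv_s(z)\le H_t-\E\sum_y\Gamma(g_{t,s}(y))\le H_t-H_{t+s}.
\]
In particular $H$ is nonincreasing. Now (\ref{pt}) and the choice of $m$ give
\[
\cE_t(\psi(g))\le C\sum_kk^{-p-2}(H_t-H_{t+s_k}).
\]
Since $\int_t^\infty(H_s-H_{s+s_k})\,ds\le s_kH_t$, the integral of the left side over $[t,\infty)$ is at most $CH_t$. For the first pair, $H_t=\Phi_t$. For the second, $\Gamma(u)\le u+u\log(1+u/a)$, and Jensen's inequality gives $H_t\le1+\log(1+\Phi_t/a)$. $\lozenge$

\subsection{Estimates that are uniform in the density}

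In this subsection $\Theta=1$ and $R$ is large. We put
\[
\ell=\lceil R^\gamma\rceil,\qquad\eps_R=R^{-\gamma^2}.
\]
The number $\gamma=\gamma(d)>0$ is so small that finitely many inequalities of the forms $\ell^C\le R^{1/4}$ and $\eps_R^{-C}\le\ell^{1/2}$ hold. The exponents $C$ in them will not depend on $\gamma$. Partition $\Z^d$ into \emph{cells}, which are cubes of side $\ell$. Only cells meeting $\Lambda_{2R}$ are considered. Let $n_B$ be the number of particles in the cell $B$.

\begin{lemma}\label{nash}
Let $\eps_R^2\le\kappa\le1/4$ and $R^{1/2}\le t-t_0\le R^2$. Suppose that $\kappa\le\rho_s\le1-\kappa$ on $\Lambda_{4R}$ for all $s\in[t_0,t]$. Then
\[
\Phi_t\le\kappa^{-C}(t-t_0)^{-d/2}.
\]
\end{lemma}

\textbf{Proof.} Fix $s\in[t_0,t]$. By (B), w.o.p.\ $r(x)\le\kappa^{-1}\log^2R$ on $\Lambda_{3R}$. Apply Lemma \ref{count} with $A=\Lambda_k$ for all $k$ up to this bound, and apply the Chernoff bound to $n_B$. We find that, w.o.p., every cell satisfies
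\[
\sum_{x\in B}w(x)^{-1}\le K\ell^d,\qquad n_B\ge\ell^d/K,\qquad\text{where }K=\kappa^{-C}.
\]
We work on this event. By Cauchy--Schwarz, $(\sum_B|\nabla\tilde g|)^2\le K\ell^d\cE_B(g)$. Let $\bar g_B$ be the average of $g$ over the particles in $B$. Then
\[
\sum_{x\in B}g(x)^2\le2\ell^d\bar g_B^2+2K\ell^{2d}\cE_B(g).
\]
For adjacent cells, the $\ell^1$ Poincar\'e inequality in $B\cup B'$ gives
\[
(\bar g_B-\bar g_{B'})^2\le\Big(CK^2\ell^{1-d}\sum_{B\cup B'}|\nabla\tilde g|\Big)^2\le CK^5\ell^{2-d}\cE_{B\cup B'}(g).
\]
Let $L\in[\ell^d,R]$ be a multiple of $\ell$, and group the cells into blocks of side $L$. In each block that meets $\Lambda_R$, apply the $\ell^2$ Poincar\'e inequality to $B\mapsto\bar g_B$. Since $\sum_B\bar g_B\le K\ell^{-d}$, we obtain, after taking expectations,
\[
\Phi_s\le K_1(L^2\cE_s(g)+L^{-d}),\qquad K_1=\kappa^{-C}.
\]
Integrate over a time interval of length $K_2L^2$, with $K_2=CK_1$ large enough. Proposition \ref{energy} gives
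\[
\Phi_{s+K_2L^2}\le2^{-d-2}\Phi_s+K_1L^{-d}.
\]
Start from $\Phi_{t_0}\le1$ and use this $\lceil\log_2R\rceil$ times with $L=\ell^d$. This takes time less than $R^{1/2}/4$ and yields $\Phi\le2K_1L^{-d}$. The last bound is preserved if we double $L$ at each further step. We stop when $K_2L^2$ is of order $t-t_0$. $\lozenge$

\bigskip

Let $\eps\in[\eps_R,3/4]$ and $\chi\in\{0,1\}$. We call $\eta$ \emph{$(R,\eps,\chi)$-regular} if, for all $t\in[R^{1/2},R^2]$ and $x\in\Lambda_{4R}$,
\[
|\rho_t(x)-\chi|\le\eps,\qquad\text{and, unless }\eps=\eps_R,\qquad|\rho_t(x)-\chi|\ge\eps^{3/2}/10.
\]
The next proposition is the key estimate.

\begin{proposition}\label{key}
Let $\eta$ be $(R,\eps,\chi)$-regular. Let $\phi$ be supported in $[-3/2,3/2]^d$ with $\|\phi\|_{C^2}\le1$, and put $\phi_R(x)=\phi(x/R)$. For $0<\theta\le1$ and $\sigma'=\sigma\wedge\theta R^2$,
\[
\Big|\E\Big[\phi_R(X_{\sigma'})-\phi_R(0)-(1-\chi)\int_0^{\sigma'}\Delta\phi_R(X_t)\,dt\Big]\Big|\le C\eps^{1/5}\theta^{1/3}+o(1).
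\]
Here $o(1)\to0$ as $R\to\infty$, uniformly in $\eta,\eps,\chi,\theta$ and $\phi$.
\end{proposition}

\textbf{Proof.} We use Dynkin's formula. Times before $R^{3/4}$ contribute $O(R^{-1/4})$, so let $R^{3/4}\le t\le R^2$. Call $x\in\Lambda_{2R}$ \emph{active} if $\eta_t(x)\eta_t(x+e_i)\ne\chi$ for some $i$. If $\chi=1$, we subtract from (\ref{drift}) the identity
\[
\sum_x\tilde g\,\Delta\phi_R+\sum_{x,i}\nabla_i\tilde g\,\nabla_i\phi_R=0,
\]
and we note that $\tilde g-g$ vanishes except at holes, which are active. For both values of $\chi$ we get
\begin{equation}\label{err}
\big|\E[1_{\{t<\sigma\}}(\cL-(1-\chi)\Delta)\phi_R(X_t)]\big|\le\frac CR\,\E\sum_{x\text{ active}}\Big(|\nabla\tilde g_t(x)|+\frac{\tilde g_t(x)}R\Big).
\end{equation}

\emph{Step 1: a good event.} If $x$ is active and $r(x)>k\ge2$, then $\eta_t\equiv1-\chi$ on $x+\Lambda_k$. We refer to $\chi=0$, $\eps=\eps_R$ as the \emph{dilute case}. By (B) and Lemma \ref{count}, the following hold w.o.p.:
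\begin{itemize}
\item[(i)] $r(x)\le\log^2R$ for every active $x$;
\item[(ii)] in every cell, $M_B:=\sum_{x\in B\text{ active}}w(x)^{-1}\le C\eps^{2-\chi}\ell^d+(\log R)^C$;
\item[(iii)] except in the dilute case, $n_B\ge c\,\eps^{3(1-\chi)/2}\ell^d$ in every cell.
\end{itemize}
Let $\mathcal G$ be this event, and put
\[
Q_t=\E\Big[1_{\mathcal G}\sum_{x\text{ active}}w(x)^{-1}\tilde f_t(x)^2\Big].
\]
We have $\tilde g\le\tilde f^2$ and $|\nabla\tilde g|\le2\tilde f|\nabla\tilde f|+|\nabla\tilde f|^2$. By (i) and Cauchy--Schwarz, the right side of (\ref{err}) is at most
\begin{equation}\label{err2}
CR^{-1}\big((Q_t\cE_t(f))^{1/2}+\ell\,\cE_t(f)+R^{-1}Q_t\big)+R^{-3}.
\end{equation}

\emph{Step 2: $Q_t$ outside the dilute case.} On $\mathcal G$, in a cell that contains an active site, $r\le2\ell$ everywhere by (i). So the squared oscillation of $\tilde f$ in this cell is at most $\ell^C\cE_B(f)$, and
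\[
\max_B\tilde f^2\le\frac2{n_B}\sum_{x\in B}\eta_t(x)f_t(x)^2+\ell^C\cE_B(f).
\]
By (ii) and (iii), $M_B/n_B\le C\eps^{1/2}$. The sum of $f_t^2$ over the particles in all the cells is at most $C$. Therefore
\[
Q_t\le C\eps^{1/2}+\ell^C\cE_t(f).
\]

\emph{Step 3: $Q_t$ in the dilute case.} Active sites are now particles with an occupied neighbour. By (i) and (B),
\[
Q_t\le(\log R)^C\big(\PP(t<\sigma,\ X_t\text{ has an occupied neighbour})+\eps_R^2\big).
\]
Put $\lambda=\eps_R^{-1/(2d)}$. By Lemma \ref{count}, at time $t-\lambda$, w.o.p.\ every cube $x+\Lambda_{\lambda^2}$ with $x\in\Lambda_R$ contains at most $C\log^2R$ particles. Restart the process at that time from such a configuration, with $x=X_{t-\lambda}\in\Lambda_R$. Then w.o.p.\ $|X_t-x|\le\lambda^{3/2}$. On $x+\Lambda_{\lambda^{3/2}+1}$, the conditional means of $\eta_t$ are at most $C\lambda^{-d/2}\log^2R$, and their sum is at most $C\log^2R$. By (B), this cube contains two adjacent particles with conditional probability at most $C\lambda^{-d/2}\log^4R$. Hence $Q_t\le R^{-c}$.

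\emph{Step 4: integration in time.} By Proposition \ref{energy}, $\int_0^\infty\cE_t(f)\,dt\le C\log R$. So the terms in (\ref{err2}) that are linear in $\cE_t(f)$, including those produced by Step 2, contribute $o(1)$.

If $\eps=\eps_R$, what remains is at most $R^{-1-c}\cE_t(f)^{1/2}+R^{-2-c}$. Its integral over $[0,R^2]$ is $o(1)$.

If $\eps>\eps_R$, what remains is at most $C\eps^{1/4}R^{-1}\cE_t(f)^{1/2}+C\eps^{1/2}R^{-2}$. Lemma \ref{nash} with $\kappa=\eps^{3/2}/10$ and Proposition \ref{energy} give
\[
\int_s^{2s}\cE_t(f)\,dt\le C\log\frac{2R^2}{\eps s},\qquad R^{3/4}\le s\le R^2.
\]
Use Cauchy--Schwarz on each interval $[s,2s]$ with $s=2^jR^{3/4}\le\theta R^2$. The total is at most
\[
C\eps^{1/4}\big(\theta\log(2/\eps\theta)\big)^{1/2}+C\eps^{1/2}\theta\le C\eps^{1/5}\theta^{1/3}.\qquad\lozenge
\]

\bigskip

The dynamics makes every configuration regular.

\begin{lemma}\label{reg}
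There is $\alpha=\alpha(d)>0$ with the following property. Let $\eta$ be arbitrary, $T$ large and $R=\alpha\sqrt T$. Then w.o.p., for all integers $s\in[T,T^2]$ and all $z\in\Lambda_{T^3}$, the configuration $\tau_z\eta_s$ is $(R,\eps,\chi)$-regular. Here $\chi$ is an integer nearest to $\rho_s(z)$, and $\eps\le2\eps_R+2|\rho_s(z)-\chi|^{2/3}$.
\end{lemma}

\textbf{Proof.} For $t\ge R^{1/2}$ we have $\sum_yP_t(x,y)^2\le CR^{-1/2}$. Use Hoeffding's inequality and a union bound, with $t$ in a grid of mesh $1/R$. It follows that, w.o.p., for all the relevant $s,t,x$,
\[
\Big|\sum_yP_t(x,y)\eta_s(y)-\rho_{s+t}(x)\Big|\le R^{-1/5}.
\]
Let $h$ solve the heat equation on $\R^d$ with initial value $|\eta(\lfloor u\rfloor)-\chi|$. By (A), the quantities in the definition of regularity are within $2R^{-1/5}$ of values of $h$ on the cylinder $[s,s+R^2]\times(z+[-4R,4R]^d)$.

Let $k,k'$ be the Gaussian kernels that give the values $h,h'$ at two points of this cylinder. If $\alpha$ is small, then $\int|k-k'|\le1/10$ and $\int k'^3k^{-2}\le1.1^3$. Thus $|h-h'|\le1/10$ and, by H\"older's inequality, $h'\le1.1\,h^{2/3}$. The maximum $M$ of $h$ on the cylinder is therefore at most $2/3$, and the minimum is at least $M^{3/2}/2$. Take $\eps=\max(M+2R^{-1/5},\eps_R)$. $\lozenge$

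\subsection{Harmonic cocycles}

Fix $0<\rho<1$. A \emph{cocycle} is a family $\beta_z\in L^{3/2}(\nu_\rho)$, $z\in\Z^d$, such that $\beta_{z+z'}=\beta_z+\beta_{z'}\circ\tau_z$. Its \emph{mean} is the vector $\xi$ with $E_\rho\beta_z=\xi\cdot z$. We regard a cocycle as a translation invariant function of a state with two tagged particles, by setting $\beta(x,y,\eta)=\beta_{y-x}(\tau_x\eta)$. For translation invariant functions put
\[
\int\Psi\,d\mu=\sum_{y\ne0}E_\rho[\eta(0)\eta(y)\Psi(0,y,\eta)].
\]
The process with two tagged particles, taken modulo translations, is reversible for $\mu$. We call $\Psi$ \emph{local} if $\Psi(0,y,\cdot)$ is a local function for all $y$ and vanishes for large $y$. A cocycle is \emph{harmonic} if $\int\beta\,\cL\Psi\,d\mu=0$ for every local $\Psi$.

\begin{proposition}\label{flux}
A harmonic cocycle with mean $\xi$ satisfies
\[
E_\rho[\eta(0)\eta(e_i)\beta_{e_i}]=\rho(1-S(\rho))\xi_i.
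\]
\end{proposition}

\textbf{Proof.} \emph{Step 1: one such cocycle.} Let $G_n=\xi\cdot x+F_n(\tau_x\eta)$ be a minimizing sequence in (\ref{var}). The gradients $(\partial_bG_n)_b$ converge to the projection of the gradient of $\xi\cdot x$ on the orthogonal complement of the gradients of functions of slope zero. Hence $\cD_\rho(G_n,G)\to S(\rho)\,\xi\cdot\xi'$ for every $G$ of slope $\xi'$. Put $\beta^n_z=\tilde G_n(z)-\tilde G_n(0)$. This is a cocycle with mean $\xi$.

Let $G$ have slope zero, and apply (\ref{pt}) with $f=G(\cdot,\eta)$ and $U=G$. By reversibility, $E^*_\rho v_s(0)\le2s\cD_\rho(G,G)$. Therefore
\[
E_\rho[w(0)|\nabla\tilde G(0)|^2]\le C\cD_\rho(G,G).
\]
Since $E_\rho w(0)^{-3}<\infty$, H\"older's inequality shows that $\beta^n_z$ converges in $L^{3/2}$. The limit $\beta^\xi$ is a cocycle with mean $\xi$.

For local $\Psi$ put $G_\Psi(x,\eta)=\sum_{y\ne x}\eta(y)[\Psi(y,x,\eta)-\Psi(x,y,\eta)]$, which has slope zero. Summation by parts and translation invariance give
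\[
\int\beta^n\cL\Psi\,d\mu=-\rho\,\cD_\rho(G_n,G_\Psi)\to0.
\]
So $\beta^\xi$ is harmonic. A direct computation gives
\begin{align*}
\cD_\rho(G_n,x_i)&=(1-\rho)\xi_i+E^*_\rho[(\eta(e_i)-\eta(-e_i))F_n],\\
E_\rho[\eta(0)\eta(e_i)\beta^n_{e_i}]&=\rho^2\xi_i-\rho E^*_\rho[(\eta(e_i)-\eta(-e_i))F_n].
\end{align*}
The second expression equals $\rho(\xi_i-\cD_\rho(G_n,x_i))$, so $\beta^\xi$ satisfies the stated formula.

It remains to show that a harmonic cocycle $\zeta$ with mean zero vanishes $\mu$-a.e. The mean ergodic theorem, applied along each axis, gives
\begin{equation}\label{sub}
\|\zeta_y\|_{3/2}=o(|y|).
\end{equation}

\emph{Step 2: invariance under the semigroup.} Let $\mathcal P_t$ be the semigroup of $\cL$. For local $\Psi$ put $\Xi=\int_0^1\mathcal P_t\Psi\,dt$, so that $\cL\Xi=\mathcal P_1\Psi-\Psi$. The functions
\[
\Xi_n(0,y,\eta)=1_{\{|y|\le n\}}\Xi(0,y,\eta1_{\Lambda_n})
\]
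are local. Influence over a distance $n$ requires a path of $n$ successive rings, so $\|\Xi-\Xi_n\|_\infty\le C_\Psi e^{-n}$. Thus $\cL(\Xi_{n+1}-\Xi_n)$ is $O(n^de^{-n})$ and vanishes for $|y|>n+2$. By (\ref{sub}) we may sum over $n$, and we find $\int\zeta(\mathcal P_1\Psi-\Psi)\,d\mu=0$. Hence $\mathcal P_1\zeta=\zeta$ $\mu$-a.e.

\emph{Step 3: a Caccioppoli inequality.} Start the process with two tagged particles from $\mu$. In this step integrals refer to the resulting measure on paths, and a prime denotes a value at time $1$. Let $\vartheta$ be a $1/n$-Lipschitz function of $y-x$, equal to $1$ on $\Lambda_{2n}$ and to $0$ outside $\Lambda_{3n}$. Put
\[
\varphi=\operatorname{sgn}(\zeta)|\zeta|^{1/2},\quad\delta=\zeta'-\zeta,\quad M=\max(|\zeta|,|\zeta'|),\quad\underline\vartheta=\min(\vartheta,\vartheta').
\]
We have $\delta(\varphi'-\varphi)\ge\frac12M^{-1/2}\delta^2$. If $\vartheta\le\vartheta'$, write $\vartheta'^2\varphi'-\vartheta^2\varphi=\vartheta^2(\varphi'-\varphi)+(\vartheta'^2-\vartheta^2)\varphi'$, and argue symmetrically otherwise. Young's inequality gives
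\[
\delta\,(\vartheta'^2\varphi'-\vartheta^2\varphi)\ge\tfrac14\underline\vartheta^2M^{-1/2}\delta^2-6(\vartheta'-\vartheta)^2M^{3/2}.
\]
The left side has integral zero, by Step 2 and reversibility. The displacements of the two particles have Poisson tails, so (\ref{sub}) and reversibility give
\[
\int\underline\vartheta^2M^{-1/2}\delta^2=o(n^{d-1/2}),\qquad\int\underline\vartheta^2M^{3/2}=o(n^{d+3/2}).
\]
By H\"older's inequality, $\int\underline\vartheta^2|\delta|^{3/2}=o(n^d)$. Paths on which $y-x$ moves from $\Lambda_n$ to the complement of $\Lambda_{2n}$ contribute a negligible amount. So, for $\eta$ with law $\nu_\rho$,
\begin{equation}\label{small}
\sum_{0<|y|\le n}\E[\eta(0)\eta(y)|\delta(0,y)|^{3/2}]=o(n^d),
\end{equation}
where $\delta(x,y)=\zeta(X^x_1,X^y_1,\eta_1)-\zeta(x,y,\eta)$.

\emph{Step 4: conclusion.} For three particles we have $\delta(0,z)=\delta(0,y)-\delta(z,y)$. Average over the particles $y\in\Lambda_n$ and use (\ref{small}). This shows that $\delta(0,z)=0$ a.s.

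For almost every $\eta$ there is a finite sequence of bonds that restores $\eta$ and exchanges the particles at $0$ and $z$. Indeed, a hole can be moved along any path, as in a sliding puzzle, and $\Z^d$ stays connected when two sites, or three sites of a unit square, are removed. So we can bring the two particles and two holes into one unit square, exchange the particles there, and undo the preliminary moves.

Apply (D) to this sequence, and let $\eta'$ be the common final configuration. On $A_0$ we get $\zeta(0,z,\eta)=\zeta(0,z,\eta')$. On $A_1$ we get $\zeta(0,z,\eta)=\zeta(z,0,\eta')=-\zeta(0,z,\eta')$. Hence $\zeta(0,z,\eta)=0$. $\lozenge$

\section{Proofs of the theorems}

\textbf{Proof of Theorem \ref{GAUSS}.} In Proposition \ref{key} take $\phi\ge0$ with $\phi(0)=0$ and $\phi(u)\ge c$ for $1\le|u|\le5/4$. We obtain $\theta_0>0$ such that
\begin{equation}\label{exit}
\PP^\eta(\sigma\le\theta_0R^2)\le1/2
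\end{equation}
for all large $R$ and all regular $\eta$, whatever $\eps$ and $\chi$ are.

Now let $\eta$ be arbitrary, $T$ large and $R=\alpha\sqrt T$. Put $\sigma_0=\lceil T\rceil$. Let $\sigma_{n+1}$ be the first time after $\sigma_n$ at which $|X_t-X_{\sigma_n}|>R$, rounded up to an integer. Let $\mathcal N$ be the first $n$ such that either $\sigma_n>2T$, or the configuration seen from the tagged particle at time $\sigma_n$ is not regular. On $\{n<\mathcal N\}$, by (\ref{exit}), we have $\sigma_{n+1}-\sigma_n>\theta_0R^2$ with conditional probability at least $1/2$. Hence
\[
\E\mathcal N\le2\Big(1+\frac T{\theta_0R^2}\Big)\le C.
\]
By Lemma \ref{reg} and (A), w.o.p.\ the configuration seen from the particle is regular at all integer times in $[T,2T]$, and the particle makes at most $R$ jumps in each unit time interval up to $2T+1$. On this event,
\[
\sup_{T\le t\le2T}|X_t-X_T|\le CR(\mathcal N+1).
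\]
On its complement we use the Poisson bound and Cauchy--Schwarz. The expectation of the supremum is therefore at most $C\sqrt T$. Summing over dyadic intervals, and using the Poisson bound for bounded times, we obtain
\[
\sup_\eta\E^\eta\sup_{s\le t}|X_s|\le C\sqrt t,\qquad t>0.
\]

Consequently, for every $\eta$ and every integer $r\ge1$, the exit time $\sigma$ from $\Lambda_r$ satisfies $\E^\eta\exp(-\sigma/r^2)\le e^{-c}$. The strong Markov property gives
\[
\PP^\eta\Big(\sup_{s\le t}|X_s|\ge n(r+1)\Big)\le\exp(t/r^2-cn).
\]
Take $r=\lceil K(1+t/\lambda)\rceil$ with $K=K(d)$ large, and $n=\lfloor\lambda/(r+1)\rfloor$. $\lozenge$

\bigskip

\textbf{Proof of Theorem \ref{PROF}.} By Theorem \ref{GAUSS}, the strong Markov property and Aldous' criterion, $(Z^N)$ is tight. Its limit points are continuous and start at $0$. Put
\[
\mathcal A_t\phi=S(\varrho)\Delta\phi+V(\varrho)\nabla\varrho\cdot\nabla\phi.
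\]
Let $0<t_1<t_2$ and $\phi\in C_c^\infty(\R^d)$, and let $\Theta=\Theta_N\in[0,1]$ be $\cF_{N^2t_1}$-measurable. We shall prove that
\begin{equation}\label{MP}
\E\Big[\Theta\Big(\phi(Z^N_{t_2})-\phi(Z^N_{t_1})-\int_{t_1}^{t_2}\mathcal A_t\phi(Z^N_t)\,dt\Big)\Big]\to0.
\end{equation}
Every limit point then solves (\ref{SDE}), and Lemma \ref{uniq} finishes the proof. Note that, by (A), $\rho_{N^2t}(\lfloor Nu\rfloor)\to\varrho(t,u)$ locally uniformly on $(0,\infty)\times\R^d$.

\smallskip
\emph{Case 1: $\varrho_0=\chi$ a.e., with $\chi\in\{0,1\}$.} Here $\mathcal A_t=(1-\chi)\Delta$. Put $R=\alpha N\sqrt{t_1}$. Up to bounded pieces at the ends, cut $[N^2t_1,N^2t_2]$ at integer times into $O(1/\theta)$ intervals of length at most $\theta R^2$. By Lemma \ref{reg} and tightness, with probability tending to one, the configuration seen from the particle at the start of each interval is $(R,\eps,\chi)$-regular with $\eps\to0$.

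Apply Proposition \ref{key} conditionally on each interval, to the translated and rescaled $\phi$ multiplied by a fixed cutoff. By Theorem \ref{GAUSS}, removing the stopping costs $O(e^{-c/\theta})$ per interval as $N\to\infty$. The upper limit of the absolute value in (\ref{MP}) is therefore $O(\theta^{-1}e^{-c/\theta})$. Let $\theta\to0$.

\smallskip
\emph{Case 2: all other profiles.} Now $0<\varrho(t,u)<1$ for $t>0$. Take $R=KN$, where $K^2\ge t_2$ and $\phi$ is supported in $(-K,K)^d$. By Theorem \ref{GAUSS} we may insert the factor $1_{\{N^2t<\sigma\}}$ at each time $t$ in (\ref{MP}), and let $K\to\infty$ at the end. We pass freely to subsequences, and constants may depend on all the fixed data.

Let $O=[t_1,t_2]\times[-K,K]^d$. For $J$ continuous on $O\times\{0,1\}^{\Z^d}$ and a random field $h(t,x)$, put
\[
\langle h,J\rangle_N=\int_{t_1}^{t_2}N^{-d}\sum_{x\in\Lambda_R}\E[h(t,x)J(t,x/N,\tau_x\eta_{N^2t})]\,dt.
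\]

\emph{Local equilibrium.} Along a subsequence, $\langle1,J\rangle_N\to\int_O\int J\,d\lambda_{t,u}\,dt\,du$ for some probability measures $\lambda_{t,u}$. Dynkin's formula for local functions shows that almost every $\lambda_{t,u}$ is invariant. By (C) it is a mixture of Bernoulli measures. The mixing density has mean $\varrho(t,u)$ and, by (B), second moment at most $\varrho(t,u)^2$. Hence $\lambda_{t,u}=\nu_{\varrho(t,u)}$.

\emph{Compactness.} For some $\kappa>0$ we have $\kappa\le\rho_s\le1-\kappa$ on $\Lambda_{4R}$ for $N^2t_1/2\le s\le N^2t_2$. The function $g$ is increasing in $\Theta$, so Lemma \ref{nash} gives $\Phi_s\le CN^{-d}$ for $s\ge N^2t_1$. Put
\[
a^N(t,x)=N^d\tilde g_{N^2t}(x),\qquad\beta^N_z(t,x)=N\big(a^N(t,x+z)-a^N(t,x)\big).
\]
The particle nearest to $x$ is within distance $r(x)$, so $\sum w\tilde g^2\le C\sum g^2$. By (B), $\E w(x)^{-3}\le C$ on $\Lambda_{2R}$ at the times considered. Proposition \ref{energy} and H\"older's inequality now give
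\[
\langle|a^N|^{3/2}+|\beta^N_z|^{3/2},1\rangle_N\le C_z.
\]
So, along a subsequence,
\[
\langle a^N,J\rangle_N\to\int_OE_\varrho[aJ],\qquad\langle\beta^N_z,J\rangle_N\to\int_OE_\varrho[\beta_zJ],
\]
where $a$ and $\beta_z$ belong to $L^{3/2}(dt\,du\,d\nu_{\varrho(t,u)})$.

A shift of the summation variable shows that, for almost every $(t,u)$, the function $a$ is translation invariant in $\eta$ and $\beta$ is a cocycle. By ergodicity, $a=a(t,u)$. Summation by parts against functions of $(t,u)$ alone shows that the mean of $\beta$ is the weak gradient $\nabla a$.

\emph{The cocycle is harmonic.} Let $\Psi$ be local, and let $J(t,u)$ be smooth and supported in the interior of $O$. Put $\Psi_s(x,y,\eta)=J(s/N^2,x/N)\Psi(x,y,\eta)$. Apply Dynkin's formula, with the weight $\Theta$ and the stopping time $\sigma$, to the function
\[
(s,x,\eta)\mapsto\sum_{y\ne x}\eta(y)[\Psi_s(y,x,\eta)-\Psi_s(x,y,\eta)].
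\]
There are no boundary terms. Since $T_b$ maps the particles bijectively to the particles, $\cL$ commutes with the sum over $y$. We obtain
\[
\int\E\sum_{x\ne y}\eta_s(x)\eta_s(y)\big(g_s(y)-g_s(x)\big)\Big(\frac\partial{\partial s}+\cL\Big)\Psi_s(x,y,\eta_s)\,ds=0.
\]
Here $(\partial/\partial s+\cL)\Psi_s=J\,\cL\Psi+O(1/N)$, and only bounded values of $y-x$ occur. Divide by $N$ and pass to the limit. This gives $\int_OJ\int\beta\,\cL\Psi\,d\mu=0$, where $\mu$ is taken at density $\varrho(t,u)$. The local functions form a space of countable dimension, so $\beta$ is harmonic for almost every $(t,u)$.

\emph{Conclusion.} By (\ref{drift}) and Proposition \ref{flux}, the first two terms of (\ref{MP}), with the inserted factors, converge to
\[
\int_O\varrho\,a\,\Delta\phi+\varrho(1-S(\varrho))\nabla a\cdot\nabla\phi=\int_O\varrho\,a\,\mathcal A_t\phi.
\]
The expectation of the integral in (\ref{MP}) is $\langle a^N,\eta(0)\mathcal A_t\phi\rangle_N$, which has the same limit. $\lozenge$

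\bigskip

\textbf{Proof of Theorem \ref{IFF}.} If $\eta$ has a density, apply Theorem \ref{PROF}. Conversely, suppose that $Z^N$ converges to a centred Brownian motion $Z$ with covariance matrix $\Sigma$. Let $\varrho_0$ be the profile of $\eta$ along some subsequence. By Theorem \ref{PROF}, $Z$ solves (\ref{SDE}). Its quadratic variation shows that $\Sigma=2S(\varrho(t,Z_t))I$ for all $t>0$, almost surely.

If $\Sigma=0$, then $\varrho$ takes the value $1$, which forces $\varrho_0=1$ a.e. Otherwise $Z_t$ has full support, and $2S(\varrho)\equiv\Sigma_{11}$. By Lemma \ref{mono}, in both cases $\varrho_0$ is the constant $S^{-1}(\Sigma_{11}/2)$. This constant does not depend on the subsequence, so $\eta$ has a density. $\lozenge$

\section{Application to particular starting points}

By Theorem \ref{GAUSS}, all moments converge in Theorems \ref{IFF} and \ref{PROF}. Together with the Borel--Cantelli lemma and the multiparameter ergodic theorem, this gives the following.

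\begin{corollary}
Let $\eta(0)=1$.

(i) For every $\eta$, $\limsup_{t\to\infty}|X_t|/\sqrt{t\log\log t}\le C$ almost surely.

(ii) If $\eta$ has density $\rho$, then $X_t/\sqrt t$ converges in law, and with all moments, to $N(0,2S(\rho)I)$. This applies to every periodic configuration, and to almost every configuration under any translation invariant measure.
\end{corollary}

Consider next the filled half-space $\eta=1_{\{x_1\le0\}}$, with the tagged particle on its boundary. It has no density, and
\[
\varrho(t,u)=\frac1{\sqrt{2\pi}}\int_{u_1/\sqrt{2t}}^\infty e^{-v^2/2}\,dv.
\]
The limit (\ref{SDE}) is then a self-similar diffusion. Since $V\le-1$ and $\partial_1\varrho<0$, its drift points into the empty half-space. Hence
\[
\E^\eta[X_t\cdot e_1]\sim c_d\sqrt t,\qquad0<c_d<\infty.
\]
The factor $\sqrt{\log t}$ of the one-dimensional case disappears as soon as particles can pass one another in a second direction.

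\section{Appendix}

The first lemma may be known. We include its short proof.

\begin{lemma}\label{mono}
The function $S(\rho)/(1-\rho)$ is nonincreasing on $[0,1)$. In particular, $S$ is strictly decreasing on $[0,1]$.
\end{lemma}

\textbf{Proof.} Let $\rho<\rho'<1$, and let $\eta'$ have law $\nu^*_{\rho'}$. Keep each untagged particle independently with probability $\rho/\rho'$, and call the result $\eta$. If $G$ has slope $\xi$, so has $G'(x,\eta')=E[G(x,\eta)\mid\eta']$. Let $I_b$ be the event that $b$ has exactly one occupied end in $\eta'$. Then $\partial_bG'=E[1_{I_b}\partial_bG\mid\eta']$.

When $\partial_bG\ne0$, the bond has exactly one empty end in $\eta$. Given $\eta$, that end is empty in $\eta'$ with probability $(1-\rho')/(1-\rho)$. Jensen's inequality gives
\[
\cD_{\rho'}(G',G')\le\frac{1-\rho'}{1-\rho}\,\cD_\rho(G,G).
\]
Take the infimum over $G$. Strict monotonicity follows because $S>0$ on $[0,1)$. $\lozenge$

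\bigskip

The coefficients in (\ref{SDE}) are singular at $t=0$ and may degenerate there. We handle this with the reflection coupling of Lindvall and Rogers (1986) and a concave distance, as in Eberle (2016).

\begin{lemma}\label{uniq}
For every measurable $\varrho_0:\R^d\to[0,1]$, all continuous solutions of (\ref{SDE}) with $Z_0=0$ have the same law.
\end{lemma}

\textbf{Proof.} Norms are Euclidean in this proof. Put $Y_s=e^{-s/2}Z_{e^s}$ and $\hat\varrho(s,y)=\varrho(e^s,e^{s/2}y)$ for $s\in\R$. Then
\[
dY=(v-Y/2)\,ds+a\,dW,\qquad v=V(\hat\varrho)\nabla\hat\varrho,\quad a=\sqrt{2S(\hat\varrho)}.
\]
The function $1-\hat\varrho(s,\cdot)$ is the convolution of a fixed Gaussian with a function taking values in $[0,1]$. By Cauchy--Schwarz, on the ball of radius $r$ about $y$, this function and its first two derivatives are bounded by $C_r(1-\hat\varrho(s,y))^{1/2}$. Also, by Taylor's formula, a nonnegative $C^2$ function $h$ satisfies
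\[
|\nabla\sqrt h(y)|^2\le C\sup_{|y'-y|\le1}(h+|\nabla^2h|)(y').
\]
So $v$ and $a$ are bounded and Lipschitz, uniformly in $s$. Moreover, their Lipschitz constants on a ball of fixed radius about $y$ tend to zero with $a(s,y)$. In particular the equation is well posed from any time $s_0$. Since the drift in (\ref{SDE}) is $O(t^{-1/2})$ and $Z_0=0$, we have $\sup_s\E|Y_s|<\infty$.

Couple two solutions $Y,Y'$ from time $s_0$ by reflection until they meet, and let them agree afterwards. The distance $D=|Y-Y'|$ has noise coefficient $a+a'$ and drift at most $-D/2+\kappa$, where
\[
\kappa=|v-v'|+\frac{(d-1)(a-a')^2}{2D}\le C\min(D,1).
\]
There are $D_0$ and $\delta>0$ such that $\kappa\le D/4$ whenever $D\ge D_0$ or $a<\delta$. Choose a smooth concave $F$ with $F(0)=0$, with $F'$ bounded between two positive constants, and with $\delta^2F''(D)\le-2CDF'(D)$ on $[0,D_0]$. In every case the drift of $F(D)$ is at most $-DF'(D)/4\le-cF(D)$. Hence $\E D_s\le Ce^{-c(s-s_0)}$.

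Letting $s_0\to-\infty$ shows that $Y_s$ and $Y'_s$ have the same law for every $s$. As the equation is well posed from time $s$, the two processes have the same law. $\lozenge$

\end{document}
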